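\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{{\sc Comonotone approximation of periodic functions -- A short
proof}\thanks{{\it AMS classification:} 41A29, 42A10, 41A25.
{\it Keywords and phrases:} Comonotone approximation, Trigonometric
polynomials, Jackson-type estimates, Positive operators.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leviatan and Shevchuk found all triplets $(r,k,s)$ for which a periodic $C^r$
function with $2s$ changes of monotonicity can be approximated by comonotone
trigonometric polynomials at the rate $n^{-r}\omega_k(f^{(r)},1/n)$, uniformly
in the position of the points of change. We give a short self-contained proof of
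the whole classification. No piecewise polynomials are used. One explicit
formula turns a sign preserving approximation of the derivative into a
comonotone approximation of the function, and gains the required factor $1/n$.
A single construction covers all the positive cases, and a single family of
examples covers all the negative ones.
\end{abstract}

\section{Introduction}
The purpose of this paper is to prove, by a direct method, the theorem of
Leviatan and Shevchuk \cite{LS} on Jackson-type estimates for comonotone
trigonometric approximation.

We keep the notation of \cite{LS}. Thus $C^r$, $r\ge0$, consists of the real
$2\pi$-periodic functions with $r$ continuous derivatives, $C:=C^0$,
$\|\cdot\|$ is the uniform norm on $\mathbb R$, and
$\omega_k(g,t):=\sup_{0<u\le t}\|\Delta_u^kg\|$ is the $k$th modulus of
smoothness. For $s\ge1$, $Y_s=\{y_i\}_{i\in\mathbb Z}$ stands for a strictly
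increasing sequence with $y_{i+2s}=y_i+2\pi$. A function $f\in C$ belongs to
$\Delta^{(1)}(Y_s)$ if it is nondecreasing on $[y_{i-1},y_i]$ for odd $i$, and
nonincreasing there for even $i$. For $f\in C^1$ this means that $f'\Pi\ge0$,
where
\[
\Pi(x):=\prod_{i=1}^{2s}\sin\frac{x-y_i}2 .
\]
Let $E_n^{(1)}(f,Y_s)$ be the distance from $f$ to the set of trigonometric
polynomials of degree $<n$ in $\Delta^{(1)}(Y_s)$. The problem is to decide for
which $(r,k,s)$ the inequality
\begin{equation}\label{J}
E_n^{(1)}(f,Y_s)\le\frac{c(k,r,s)}{n^r}\,\omega_k\Bigl(f^{(r)},\frac1n\Bigr),
\quad n\ge1,
\end{equation}
is true for all $Y_s$ and all $f\in C^r\cap\Delta^{(1)}(Y_s)$.

The subject goes back to Lorentz and Zeller \cite{LZ}, who treated bell-shaped
functions. Pleshakov \cite{Pl} obtained \eqref{J} for $r=0$, $k=1$, and
Leviatan, Shchehlov and Shevchuk \cite[Theorem 1.1]{LSS} obtained it whenever
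$k=1$ or $r>2s$. The remaining triplets were settled in \cite{LS}. The positive
results there are proved by building a comonotone piecewise polynomial and then
invoking \cite[Corollary 4.4]{LSS}, which replaces it by a trigonometric
polynomial. This route through splines is the traditional one, see DeVore
\cite{De}.

We use none of these results. We take an unconstrained approximant $T$ of $f$
and correct $T'$ to a polynomial $H$ with the sign of $\Pi$. Integrating $H$
could give an error $n$ times too large. Instead we integrate
\begin{equation}\label{P}
P:=H\cdot\Bigl(K*\frac{K*|df|}{K*|H|}\Bigr),
\end{equation}
where $K$ is a Jackson kernel. Evidently, $P$ is a trigonometric polynomial with
the sign of $\Pi$. The linear operator that takes $|df|$ to $|P|$ preserves
mass, reproduces $|H|$, and moves mass by $O(1/n)$ on average. This is what
recovers the factor $1/n$.

Formula \eqref{P} has the form of one step of the deconvolution algorithm of
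Richardson \cite{Ri} and Lucy \cite{Lu}; we know of no earlier use of it in
shape preserving approximation. The other ingredients have close precedents.
Interpolating at the sign changes and then adding a polynomial of the right
sign is a familiar device of copositive approximation (see, e.g.,
\cite{HKY,DK}). The cases in Lemma \ref{dd} correspond to
\cite[Lemmas 4.3--4.5]{LS}. That a constant suffices when all the $y_i$ of a
period are close together was shown, by a longer argument, in
\cite[Lemmas 4.1 and 4.2]{LS}. Finally, Section 6 merges the three
counterexamples of \cite{LS} and keeps their idea.

\begin{remark}\label{rem}
If the range $n\ge1$ in \eqref{J} is replaced by $n\ge N(r,k,Y_s)$, then the
estimate is known to hold for $r=0$, $k\le2$ \cite{DP}, for $r=1$, $k\le3$
\cite{Dz13,LS}, and for $r\ge2$ \cite{Dz09}. Our proof yields these statements as
well. For the other pairs $(r,k)$ even this weaker estimate fails. That is an
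earlier result, quoted in \cite[Remark 1.1]{LS}, which we neither use nor
reprove.
\end{remark}

\section{Main results}
Set
\[
\lambda=\lambda(r,k):=\begin{cases}\infty,&k=1,\\ r+1,&k=2,\\ r,&k=3,\\
r-1,&k\ge4.\end{cases}
\]
This is the number of points $y_i$ that we can allow in a short interval. The
positive result contains \cite[Theorems 2.1, 2.3 and 2.6]{LS}, together with the
cases $k=1$ and $r>2s$ of \cite{LSS}.

\begin{theorem}\label{pos}
If $2s-1\le\lambda(r,k)$, then \eqref{J} holds for every $Y_s$ and every
$f\in C^r\cap\Delta^{(1)}(Y_s)$.
\end{theorem}

The negative result is \cite[Theorems 2.2, 2.5 and 2.8]{LS}, with the same
rates.

\begin{theorem}\label{neg}
Let $k=2$ and $0\le r\le2s-3$, or $k=3$ and $r=2s-2$, or $k=4$ and $r=2s-1$.
Then for every $n\ge1$ one can find $Y_s$ and $F\in C^r\cap\Delta^{(1)}(Y_s)$
with
\[
E_n^{(1)}(F,Y_s)>n^{1/(k-1)}\,\frac{c(r)}{n^r}\,
\omega_k\Bigl(F^{(r)},\frac1n\Bigr),
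\]
where $c(r)>0$ depends only on $r$.
\end{theorem}

Since $\omega_{k+1}\le2\omega_k$, Theorem \ref{neg} rules out every triplet with
$2s-1>\lambda$. Hence \eqref{J} is valid if and only if $2s-1\le\lambda$, that
is, exactly at the entries marked ``$+$'' below.
\[
\begin{array}{l|cccc}
 &k=1&k=2&k=3&k\ge4\\ \hline
r\ge2s&+&+&+&+\\
r=2s-1&+&+&+&-\\
r=2s-2&+&+&-&-\\
r\le2s-3&+&-&-&-
\end{array}
\]
The pairs for which the weaker estimate of Remark \ref{rem} holds are those with
$\lambda\ge1$.

\section{Divided differences}
In Sections 3--5 we fix $n\ge1$ and a nonconstant
$f\in C^r\cap\Delta^{(1)}(Y_s)$, and we put
\[
m:=r+k,\qquad h:=\frac1{2sn}.
\]
The positive constants $c$, $c_i$, and those implied by $O(\cdot)$, depend only
on $r$, $k$ and $s$. Unless stated otherwise, a {\it polynomial} is a real
trigonometric polynomial of degree $\le cn$, and integrals without limits,
including convolutions, are over $[-\pi,\pi]$. Multiplying $f$ by a positive
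number, we assume that
\begin{equation}\label{norm}
n^{-r}\omega_k(f^{(r)},1/n)=1,
\end{equation}
so that $\omega_m(f^{(j)},1/n)\le cn^j$, $0\le j\le r$.

We need three classical facts about unconstrained approximation. A trigonometric
polynomial $U$ of degree $\le N$ satisfies Bernstein's inequality
$\|U'\|\le N\|U\|$ and the Nikolskii--Stechkin inequality
$\|U^{(m)}\|\le(2N)^m\omega_m(U,1/N)$ (see \cite[Section 4.8]{Ti}). By the
Jackson--Stechkin theorem (see \cite[Chapter 7, \S2]{DL}), there is a
trigonometric polynomial $\Lambda_n$ of degree $<n$, such that
$\|g-\Lambda_n*g\|\le c\,\omega_m(g,1/n)$ for all $g\in C$.

Let $T:=\Lambda_n*f$. Convolution commutes with differentiation, and
$\omega_m(T,1/n)\le\omega_m(f,1/n)+2^m\|f-T\|$. Therefore
\begin{equation}\label{T}
\|f^{(j)}-T^{(j)}\|\le cn^j,\quad0\le j\le r,\qquad\text{and}\qquad
\|T^{(j)}\|\le cn^j,\quad j\ge m.
\end{equation}

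We write $[A;g]$ for the divided difference of $g$ at a collection $A$ of $|A|$
knots. Recall that $[A;g]=g^{(|A|-1)}(\theta)/(|A|-1)!$ for some $\theta$ in the
convex hull of $A$, and that if $g$ vanishes on a set $A$ and $x\notin A$, then
\begin{equation}\label{van}
g(x)=[A,x;g]\prod_{z\in A}(x-z).
\end{equation}

In this section and the next we assume that
\begin{equation}\label{few}
\text{every closed interval of length $h$ contains at most $\lambda$ points
$y_i$.}
\end{equation}
Let $x\in\mathbb R$ and $\delta:=h/(8s)$. The $2s+1$ disjoint sets
$\{t:\ell\delta<|t-x|\le(\ell+1)\delta\}$, $1\le\ell\le2s+1$, lie in
$[x-h/2,x+h/2]$, so one of them contains no $y_i$. Fix such an $\ell$, and put
\[
Z=Z(x):=Y_s\cap[x-\ell\delta,x+\ell\delta]=\{z_1,\dots,z_\nu\},\qquad
p(t):=\prod_{z\in Z}(t-z).
\]
Here $0\le\nu\le\min\{\lambda,2s\}$. Choose $\varepsilon=\pm1$ so that
$\varepsilon p(t)\Pi(t)\ge0$ for $|t-x|\le(\ell+1)\delta$.

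The next lemma is the only place where the value of $\lambda$ matters.

\begin{lemma}\label{dd}
For every $x\in\mathbb R$,
\begin{equation}\label{dda}
\bigl|[A;T']\bigr|\le cn^{|A|},\quad\emptyset\ne A\subset Z,
\end{equation}
and if $x\notin Y_s$, then
\begin{equation}\label{ddb}
\varepsilon[Z,x;T']\ge-cn^{\nu+1}.
\end{equation}
\end{lemma}

\begin{proof}
On each of the two intervals $x\pm[(\ell+\frac12)\delta,(\ell+1)\delta]$, the
sign of $\varepsilon p$ is constant and $f\sgn(\varepsilon p)$ is nondecreasing.
Since $\|f-T\|\le c$, the mean value theorem gives points $\xi_\pm$ in these
intervals at which $T'\sgn(\varepsilon p)\ge-cn$. Note that
$\delta/2\le|\xi_\pm-z_i|\le1/n$. Put $a_i:=[z_1,\dots,z_i;T']$ and
$\varphi(t):=[Z,t;T']$. Newton's interpolation formula, divided by
$\varepsilon p$, yields
\begin{equation}\label{newton}
\varepsilon\varphi(\xi_\pm)+\sum_{i=1}^\nu
\frac{\varepsilon a_i}{(\xi_\pm-z_i)\cdots(\xi_\pm-z_\nu)}
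=\frac{T'(\xi_\pm)}{\varepsilon p(\xi_\pm)}\ge-cn^{\nu+1}.
\end{equation}
The $i$th term of the sum is $O(n^{\nu+1})$ as soon as $|a_i|\le cn^i$.

If $|A|\ge m$, then \eqref{dda} follows from \eqref{T}. It does so also if
$|A|\le r$, for then $f'$ exists and vanishes on $A$, whence
$[A;T']=[A;T'-f']$. Since $\nu\le\lambda$, the only other possibility is $k=2$,
$A=Z$ and $\nu=r+1=m-1$. In this case $\varphi(\xi_\pm)=O(n^{\nu+1})$ by
\eqref{T}, and $|a_i|\le cn^i$ for $i<\nu$. So \eqref{newton} reduces to
$\varepsilon a_\nu/(\xi_\pm-z_\nu)\ge-cn^{\nu+1}$. The two denominators have
opposite signs, hence $|a_\nu|\le cn^\nu$. This proves \eqref{dda}.

If $\nu<r$, then $\varepsilon[Z,x;f']=\varepsilon f'(x)/p(x)\ge0$ by
\eqref{van}, and $[Z,x;T'-f']=O(n^{\nu+1})$ by \eqref{T}, so \eqref{ddb} holds.
If $\nu\ge r$, then $k\le3$, and so $\nu+3\ge m$. Thus
$\varphi''(t)=2[Z,t,t,t;T']=O(n^{\nu+3})$, and on $[\xi_-,\xi_+]$ the function
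$\varphi$ differs from its chord by $O(n^{\nu+1})$. By \eqref{newton} and
\eqref{dda}, $\varepsilon\varphi(\xi_\pm)\ge-cn^{\nu+1}$, and \eqref{ddb}
follows again.
\end{proof}

\section{Auxiliary lemmas}
Let
\[
K_N(t):=\gamma_N\Bigl(\frac{\sin(Nt/2)}{\sin(t/2)}\Bigr)^{2m+2},\qquad
\int K_N=1,
\]
be the Jackson kernel. It is an even nonnegative trigonometric polynomial of
degree $<(m+1)N$. As $\gamma_N$ is of order $N^{-2m-1}$, we have
\begin{equation}\label{K}
K_N(t)\ge cN,\quad|t|\le\frac1N,\qquad\text{and}\qquad
\int K_N(t)(1+N|t|)^{m+1}\,dt\le c.
\end{equation}
We write $K:=K_n$.

First we construct a polynomial substitute for $\sgn\Pi$. Let
$w(x):=\frac1n+|\sin\frac x2|$. The ratio $w(x)/w(x-t)$ lies between
$(1+n|t|)^{-1}$ and $1+n|t|$, so by \eqref{K} the product $w\cdot(K*\frac1w)$
lies between two positive constants. Hence
$\sigma(x):=\sin\frac x2\cdot(K*\frac1w)(x)$ has the sign of $\sin\frac x2$,
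$\|\sigma\|\le c$, and $|\sigma(x)|\ge c\min\{1,n\dist(x,2\pi\mathbb Z)\}$. Put
\[
S_j(x):=\prod_{i=1}^j\sigma(x-y_i),\quad0\le j\le2s,\qquad S:=S_{2s}.
\]
Then $\|S_j\|\le c$, $S$ is a polynomial, $S\Pi\ge0$, and
\begin{equation}\label{Sfar}
|S(x)|\ge c\quad\text{if}\quad\dist(x,Y_s)\ge h/2.
\end{equation}
Let $Z_j(x)$ consist of those points of $Z(x)$ that are congruent modulo $2\pi$
to one of $y_1,\dots,y_j$. The points of $Y_s\setminus Z(x)$ are at distance
$>\delta$ from $x$, so
\begin{equation}\label{Snear}
|S_j(x)|\ge c\prod_{z\in Z_j(x)}\bigl(n|x-z|\bigr),\quad x\in\mathbb R.
\end{equation}

\begin{lemma}\label{LH}
There is a polynomial $H$, such that
\[
\|H-T'\|\le cn,\qquad H\Pi\ge0\qquad\text{and}\qquad|H|\ge n|S|.
\]
\end{lemma}

\begin{proof}
Let $R_0:=0$ and, for $1\le j\le2s$,
\[
R_j(t):=R_{j-1}(t)+b_jS_{j-1}(t)\cos^{j-1}\frac{t-y_j}2,\qquad
b_j:=\frac{(T'-R_{j-1})(y_j)}{S_{j-1}(y_j)}.
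\]
The cosine makes the last term $2\pi$-periodic, so $R_j$ is a polynomial, and it
interpolates $T'$ at $y_1,\dots,y_j$. Suppose that $\|R_{j-1}\|\le cn$, and let
$A:=Z_{j-1}(y_j)$. Since $A\cup\{y_j\}\subset Z(y_j)$, \eqref{dda} and
Bernstein's inequality give $[A,y_j;T'-R_{j-1}]=O(n^{|A|+1})$. Hence
$|b_j|\le cn$, by \eqref{van} and \eqref{Snear}. By induction, $R:=R_{2s}$
satisfies $\|R\|\le cn$.

Now $T'-R$ vanishes on $Y_s$. For $x\notin Y_s$, we apply in turn \eqref{van},
\eqref{ddb} with Bernstein's inequality for $R$, and \eqref{Snear}, to get
\[
(T'-R)(x)\sgn\Pi(x)=\varepsilon[Z,x;T'-R]\,|p(x)|\ge-cn^{\nu+1}|p(x)|
\ge-c_1n|S(x)|.
\]
So we may take $H:=T'-R+(c_1+1)nS$.
\end{proof}

\begin{lemma}\label{LW}
The function $W:=K*|H|$ is positive, and
\begin{equation}\label{grow}
|H(x-u)|\le c(1+n|u|)^mW(x),\quad x,u\in\mathbb R.
\end{equation}
\end{lemma}

\begin{proof}
The points within $h/2$ of $Y_s$ have measure at most $1/n$ in a period. Thus,
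by \eqref{K}, \eqref{Sfar} and $|H|\ge n|S|$,
\begin{equation}\label{W}
W(x)\ge c\int_{-1}^1|H(x-v/n)|\,dv\ge cn.
\end{equation}
By \eqref{T} and Bernstein's inequality for $H-T'$, we have
$\|H^{(m)}\|\le cn^{m+1}$. So Taylor's formula gives an algebraic polynomial $q$
of degree $<m$, with $|H(x-v/n)-q(v)|\le cn|v|^m$, $v\in\mathbb R$. By
\eqref{W}, $\int_{-1}^1|q|\le cW(x)$. All norms on the algebraic polynomials of
degree $<m$ are equivalent, so the coefficients of $q$ are $O(W(x))$. Since also
$n\le cW(x)$, we obtain \eqref{grow}.
\end{proof}

We come to the main step. The function $f$ is piecewise monotone, so
$|df|=\sgn\Pi\,df$ is a nonnegative periodic measure, finite on a period. (If
$r\ge1$, it is $|f'(x)|\,dx$.)

\begin{lemma}\label{LP}
The function $P$ defined in \eqref{P} is a polynomial, $P\Pi\ge0$, and
\begin{equation}\label{Perr}
\Bigl|f(x)-f(0)-\int_0^xP\Bigr|\le c,\quad0\le x\le2\pi.
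\end{equation}
\end{lemma}

\begin{proof}
The second factor in \eqref{P} is a nonnegative polynomial, which gives the
first two claims. Let $\Phi$ be a primitive of the measure $|df|-|H|\,dx$. On
each $[y_{i-1},y_i]$ we have $d\Phi=\pm\bigl(d(f-T)+(T'-H)\,dx\bigr)$, and $Y_s$
cuts an interval of length $\le2\pi$ into at most $2s+1$ pieces. Hence
\begin{equation}\label{Phi}
|\Phi(x-u)-\Phi(x)|\le c(1+n|u|),\quad|u|\le\pi.
\end{equation}
Let $\psi:=K*d\Phi=K*|df|-W$, and let $a<b\le a+2\pi$. By \eqref{Phi} and
\eqref{K},
\begin{equation}\label{psi}
\int_a^b\psi=\int K(u)\bigl(\Phi(b-u)-\Phi(a-u)\bigr)\,du
=\Phi(b)-\Phi(a)+O(1).
\end{equation}
In particular, $\int_a^b\psi=O(1)$ if $b-a\le1/n$. But $\psi$ is a polynomial of
degree $<(m+1)n$, so by Bernstein's inequality $|\psi|\ge\|\psi\|/2$ on some
interval of length $1/((m+1)n)$. Therefore $\|\psi\|\le cn$.

Let $\chi$ be the indicator function of $[a,b]+2\pi\mathbb Z$. Since
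$|P|-|H|=|H|\cdot\bigl(K*(\psi/W)\bigr)$ and $K$ is even,
\[
\int_a^b(|P|-|H|)=\int\psi\tilde\chi,\qquad\text{where}\quad
\tilde\chi:=\frac{K*(\chi|H|)}W.
\]
Now $\int|\chi(x-u)-\chi(x)|\,dx\le2|u|$, so \eqref{grow} and \eqref{K} imply
\begin{align*}
\int|\tilde\chi-\chi|
&\le\iint K(u)\frac{|H(x-u)|}{W(x)}\,|\chi(x-u)-\chi(x)|\,dx\,du\\
&\le c\int K(u)(1+n|u|)^m|u|\,du\le\frac cn.
\end{align*}
Together with $\|\psi\|\le cn$ and \eqref{psi}, this gives
$\int_a^b(|P|-|H|)=\Phi(b)-\Phi(a)+O(1)$, that is,
\[
\int_a^b|P|=\int_a^b|df|+O(1).
\]
If $[a,b]$ lies in some $[y_{i-1},y_i]$, then $P$ and $df$ have the same constant
sign there, and we get $\int_a^bP=f(b)-f(a)+O(1)$. Adding at most $2s+1$ such
relations, we obtain \eqref{Perr}.
\end{proof}

\section{Proofs of the positive results}
We prove Theorem \ref{pos} and the positive statements of Remark \ref{rem}
together. Assume that
\begin{equation}\label{hyp}
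\text{either}\quad2s-1\le\lambda,\qquad\text{or}\quad\lambda\ge1\ \text{ and }\
h<\min_i(y_i-y_{i-1}).
\end{equation}
We will find a polynomial $Q\in\Delta^{(1)}(Y_s)$ with $\|f-Q\|\le c$. There are
two cases.

\smallskip
{\it Case 1: $y_i-y_{i-1}\le h$ for all odd $i$, or for all even $i$.}
Let $M:=\max f-\min f$. Over a period, both the total increase and the total
decrease of $f$ are at least $M$, and one of them takes place on $s$ intervals
of total length $\le sh=1/(2n)$. Applying Bernstein's inequality to $T-f(0)$, we
get
\[
M\le2s\|f-T\|+\frac{\|T'\|}{2n}\le2s\|f-T\|+\frac12\bigl(M+\|f-T\|\bigr).
\]
Hence $M\le c$, and we take $Q\equiv f(0)$.

\smallskip
{\it Case 2: $y_i-y_{i-1}>h$ for some odd $i$ and for some even $i$.}
The gaps between $2s$ consecutive points of $Y_s$ include, modulo $2\pi$, all
the gaps of one parity. So no interval of length $h$ contains $2s$ points $y_i$.
Thus \eqref{hyp} implies \eqref{few}, and Lemma \ref{LP} applies.

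It remains to make the primitive of $P$ periodic. By \eqref{Perr},
$\alpha:=\int P=O(1)$. Let $x_0$ be the midpoint of a gap of length $>h$ on which
$\alpha\Pi\le0$, and put
\[
B(t):=S(t)K_N(x_0-t),\qquad\beta:=\int B=(K_N*S)(x_0).
\]
Then $B\Pi\ge0$, $\int|B|\le\|S\|\le c$, and by \eqref{K},
\[
|\beta-S(x_0)|\le\|S'\|\int K_N(u)|u|\,du\le cn/N.
\]
In view of \eqref{Sfar}, taking $N=c_2n$ with a large enough integer $c_2$, we
ensure that $\beta$ has the sign of $\Pi(x_0)$ and $|\beta|\ge c$. Hence
$0\le-\alpha/\beta\le c$, and
\[
Q(x):=f(0)+\int_0^x\Bigl(P-\frac\alpha\beta B\Bigr)
\]
is a polynomial with $Q'\Pi\ge0$. By \eqref{Perr}, $\|f-Q\|\le c$.

\smallskip
Removing the normalization \eqref{norm}, we have shown that there is an integer
$c_3$, such that \eqref{hyp} implies
\[
E^{(1)}_{c_3n}(f,Y_s)\le cn^{-r}\omega_k(f^{(r)},1/n).
\]
Given $n_1\ge c_3$, take $n=\lfloor n_1/c_3\rfloor$. Since
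$\omega_k(g,jt)\le j^k\omega_k(g,t)$, $j\in\mathbb N$, we obtain the inequality in
\eqref{J} for $n_1$. For $n_1<c_3$ it is provided by the constant $\Lambda_1*f$,
whose distance from $f$ is at most $c\,\omega_k(f^{(r)},1)$. This proves Theorem
\ref{pos}. If we only know that $\lambda\ge1$, then \eqref{hyp} holds for all
$n$ beyond a bound depending on $Y_s$, which gives the estimate of Remark
\ref{rem}. \qed

\section{Counterexamples}
In this section the constants depend only on $r$. As in \cite{LS}, we flatten a
trigonometric polynomial of low degree on a very short interval, and place
almost all the points $y_i$ there. Fix an even function
$G\in C^\infty(\mathbb R)$, $0\le G\le1$, which vanishes on $[-1,1]$ and equals
$1$ outside $[-2,2]$.

\begin{proof}[Proof of Theorem $\ref{neg}$]
It is enough to consider $n\ge n_0(r)$. Indeed, the example for $n_0$ serves all
$n<n_0$, because $E^{(1)}_n\ge E^{(1)}_{n_0}$ and
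$\omega_k(\cdot,1/n)\le n_0^k\,\omega_k(\cdot,1/n_0)$. Put
\[
b:=n^{-k/(k-1)},\qquad d:=r+k-2,\qquad
q(u):=\begin{cases}u^d,&k=2,3,\\u^d-u^{d-2},&k=4,\end{cases}
\]
and let $\kappa\in\{0,1\}$ be such that $d+\kappa$ is odd. Note that $\kappa=0$
if $k=3,4$. Define
\[
\tau(x):=b^dq\Bigl(\frac{\sin x}b\Bigr)\cos^\kappa x,\quad
\mathcal T(x):=\int_0^x\tau,\quad
F(x):=\int_0^xG\Bigl(\frac{\sin t}b\Bigr)\tau(t)\,dt.
\]
Both integrands change sign under a shift by $\pi$. So $F$ is $2\pi$-periodic,
and $\mathcal T$ is a trigonometric polynomial of degree $\le r+2$, with
coefficients bounded by $c$.

We have $(\mathcal T-F)'(x)=b^d\rho(b^{-1}\sin x)\cos^\kappa x$, where
$\rho:=(1-G)q$ is a fixed smooth function supported in $[-2,2]$. Integrating over
the set $|\sin x|\le2b$ for $j=0$, and differentiating for $j\ge1$, we get
\begin{equation}\label{close}
\|\mathcal T^{(j)}-F^{(j)}\|\le cb^{d+1-j},\quad0\le j\le r.
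\end{equation}
Since $n^{-k}=b^{k-1}$, it follows that
\begin{equation}\label{om}
\omega_k(F^{(r)},1/n)\le n^{-k}\|\mathcal T^{(r+k)}\|
+2^k\|\mathcal T^{(r)}-F^{(r)}\|\le cb^{k-1}.
\end{equation}

On $J:=[\frac1{2r+4},\frac1{r+2}]$ the function $q^{(r)}$ has no zeros, and it is
negative if $k=4$. As $b\to0$, $b^{-d}\tau(bu)$ tends to $q(u)$ uniformly on $J$,
along with each of its derivatives. Hence, for large $n$,
\begin{equation}\label{tau}
|\tau^{(r)}|\ge c_4b^{k-2}\ \text{ on }bJ,\qquad\text{and}\qquad
\tau^{(r)}<0\ \text{ on }bJ\ \text{ if }k=4.
\end{equation}

Let $\nu:=2s-1-\kappa$, so that $\nu\ge r+1$ if $k=2,3$, and $\nu=r$ if $k=4$.
Take any $t_1<\dots<t_{\nu+1}$ in $bJ$. Let $Y_s$ consist, modulo $2\pi$, of
$t_1,\dots,t_\nu$, together with $\pi$ if $\kappa=0$, or with $\pm\pi/2$ if
$\kappa=1$. We number these points so that $y_0=t_\nu$. The derivative $F'$
vanishes on $[-b,b]$, and wherever it is nonzero it has the sign of $\sin x$ if
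$\kappa=0$, and of $\cos x$ if $\kappa=1$. Thus $F\in\Delta^{(1)}(Y_s)$.

Let $T_n\in\Delta^{(1)}(Y_s)$ be a trigonometric polynomial of degree $<n$. Then
$T_n'(t_i)=0$, $1\le i\le\nu$, and $T_n'(t_{\nu+1})\ge0$. For some $\theta\in bJ$,
\[
T_n^{(r+1)}(\theta)=r!\,[t_1,\dots,t_{r+1};T_n'],
\]
and this number is zero if $k=2,3$, and nonnegative if $k=4$. By \eqref{tau},
Bernstein's inequality and \eqref{close}, for large $n$,
\begin{align*}
c_4b^{k-2}&\le|\mathcal T^{(r+1)}(\theta)-T_n^{(r+1)}(\theta)|
\le n^{r+1}\|\mathcal T-T_n\|\\
&\le n^{r+1}\|F-T_n\|+c(nb)^{r+1}b^{k-2}.
\end{align*}
Since $nb=n^{-1/(k-1)}\to0$, the last term is at most $\frac12c_4b^{k-2}$ for
$n\ge n_0(r)$. In view of \eqref{om}, we conclude that
\[
n^rE_n^{(1)}(F,Y_s)\ge\frac{c_4}2\,\frac{b^{k-1}}{nb}
>c\,n^{1/(k-1)}\,\omega_k(F^{(r)},1/n).\qedhere
\]
\end{proof}

\end{document}
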